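\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oB}{\overline{\mathcal{B}}}
\newcommand{\p}{\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Contact homology and equivariant symplectic homology]{A direct isomorphism from linearized contact homology to $S^1$-equivariant symplectic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
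We give a short proof of the Bourgeois--Oancea isomorphism between linearized contact homology and positive $S^1$-equivariant symplectic homology over $\Q$, including the Gysin triangles and the filled versions. A count of cylinders that are half holomorphic and half Floer defines a map of $S^1$-complexes, and a sharp action inequality shows that it is a quasi-isomorphism. We also correct the definition of filled linearized contact homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W^{2n},\omega)$ be a compact, symplectically atoroidal manifold with contact type boundary $M$. We compare two families of invariants built from the closed Reeb orbits on $M$. As in \cite{BO}, the main text treats Liouville domains with torsion first Chern class. The general case is in \S\ref{sec:general}.

The first family consists of symplectic homology, its positive part, and their equivariant versions \cite{Viterbo,Seidel}. For $\dagger=\emptyset,+$ they are related by Gysin triangles and tautological triangles, in which $[S^1]$ is optional:
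\begin{gather}
SH^\dagger_*(W)\to SH^{\dagger,S^1}_*(W)\to SH^{\dagger,S^1}_{*-2}(W)\to SH^\dagger_{*-1}(W),\label{eq:gysinSH}\\
H^{[S^1]}_{*+n}(W,M)\to SH^{[S^1]}_*(W)\to SH^{+[,S^1]}_*(W)\to H^{[S^1]}_{*+n-1}(W,M).\label{eq:tautSH}
\end{gather}
The second family consists of linearized contact homology $CH$, its non-equivariant version $NCH$, and their filled versions. It is defined for a nondegenerate contact form $\alpha$ and an almost complex structure $J$ satisfying the transversality assumptions of \S\ref{sec:hyp}. It has Gysin triangles
\begin{gather}
NCH_*\to CH_*\to CH_{*-2}\to NCH_{*-1},\label{eq:gysinCH}\\
\overline{NCH}_*\to \overline{CH}_*\to \overline{CH}_{*-2}\to \overline{NCH}_{*-1},\label{eq:gysinfilled}
\end{gather}
and tautological triangles
\begin{equation}\label{eq:tautCH}
H_{*+n}(W,M)\to\overline{NCH}_*\to NCH_*\xrightarrow{[-1]},\qquad
H^{S^1}_{*+n}(W,M)\to\overline{CH}_*\to CH_*\xrightarrow{[-1]}.
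\end{equation}
All groups are restricted to free homotopy classes for which the assumptions hold.

\begin{theorem}[{Bourgeois--Oancea \cite[Theorem 1.4]{BO}}]\label{thm:main}
Over a coefficient ring containing $\Q$, the triangle \eqref{eq:gysinCH} is naturally isomorphic to \eqref{eq:gysinSH} for $\dagger=+$, and \eqref{eq:gysinfilled} is naturally isomorphic to \eqref{eq:gysinSH} for $\dagger=\emptyset$. These isomorphisms carry \eqref{eq:tautCH} to \eqref{eq:tautSH}.
\end{theorem}

Two points in the statement need care. First, with the definition of $\overline{CH}$ in \cite[\S3.3.2]{BO} the filled statement fails for the disc. That definition keeps only the first term of a series, and we restore the others (Remark \ref{rmk:disc}). Second, we make explicit how the transversality assumption on planes applies to broken planes (Remark \ref{rmk:caps}).

The proof in \cite{BO} passes through an autonomous Hamiltonian whose Floer cylinders are regular for $J$. This Hamiltonian, and the comparison of its cylinders with holomorphic curves, come from the slowing-down and neck-stretching arguments of \cite{BOcont}. The equivariant differential is then computed using a join model for $ES^1$ and the Morse--Bott correspondence of \cite{BOauto}. The three squares between the Gysin triangles are checked separately, and the filled case needs two further homotopies. Hutchings and Nelson \cite{HN} later proved an analogue for hypertight forms, with an equivariant contact homology in place of symplectic homology.

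We use neither the comparison theorems of \cite{BOcont} nor any computation of the equivariant Floer differential. The Hamiltonian data are simply generic. There are three steps.
\begin{enumerate}
\item The circle acts strictly on a complex $\cB$ of chains on the Reeb orbits. An explicit formula embeds the linearized contact complex quasi-isomorphically into the equivariant complex of $\cB$.
\item Cylinders that are holomorphic for $s\ge0$ and solve Floer's equation for $s\le0$ define a map of $S^1$-complexes from $\cB$ to the Floer complex.
\item The boundary loop $x$ of a holomorphic half-cylinder asymptotic to an orbit of period $T$ satisfies $\int x^*\hat\lambda\le T\int r(x)\,d\theta$. This makes the map triangular.
\end{enumerate}
Every compatibility in the theorem then follows from the functoriality of mapping cones.

Curves joining a Reeb orbit to a Hamiltonian orbit were introduced in \cite[\S6]{BOcont} and used again by Ekholm and Oancea \cite{EO}. Coupling two half-cylinders along a circle, and deducing uniqueness and regularity from a Fenchel-type inequality, is the method of Abbondandolo and Schwarz \cite{AS}; see also \cite{AK}. I have not found the inequality of step (3) in the literature. The use of chains on circles is close to \cite{HN,HNax}, and the algebra of step (1) is the usual comparison with Connes' complex \cite[\S2.1]{Loday}. On constant orbits our map is that of Piunikhin, Salamon and Schwarz \cite{PSS}.

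Sections \ref{sec:SH} and \ref{sec:CH} describe the two sides, and Section \ref{sec:iso} proves the theorem. We work over $\Q$; other coefficients follow by extension of scalars.

\section{$S^1$-equivariant symplectic homology}\label{sec:SH}

\subsection{Algebraic $S^1$-actions}

An \emph{$S^1$-complex} is a graded vector space $X$ with maps $\varphi_j$ of degree $2j-1$, $j\ge0$, such that $\sum_i\varphi_i\varphi_{j-i}=0$ for all $j$. Its equivariant complex is $\widetilde X=\Q[u]\otimes X$, where $|u|=2$, with differential $\sum_ju^{-j}\varphi_j$. Negative powers of $u$ are discarded. An \emph{$S^1$-map} is a sequence of maps $\Phi_j$ of degree $2j$ such that $\widetilde\Phi=\sum_ju^{-j}\Phi_j$ is a chain map.

A \emph{shift} on a complex $(A,\p)$ is a locally nilpotent chain map $U$ of degree $-2$. Put
\[
\Cone(U)=A\oplus\epsilon A,\qquad |\epsilon|=1,\qquad d(x+\epsilon y)=\p x-\epsilon(Ux+\p y).
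\]
The \emph{Gysin triangle} of $(A,U)$ is
\[
H_*(\Cone(U))\to H_*(A)\xrightarrow{U}H_{*-2}(A)\xrightarrow{\epsilon}H_{*-1}(\Cone(U)).
\]
The complex $\widetilde X$ has the surjective shift $S=u^{-1}$, so the inclusion $X=\ker S\to\Cone(S)$ is a quasi-isomorphism. Writing $x=\sum u^kx_k$ and $y=\sum u^ky_k$, a left inverse is the chain map
\begin{equation}\label{eq:rho}
\rho(x+\epsilon y)=x_0+\textstyle\sum_k\varphi_{k+1}y_k .
\end{equation}
Thus the Gysin triangle of $(\widetilde X,S)$ is the usual one of $X$.

\begin{lemma}\label{lem:cone}
Let $F:(A,U)\to(A',U')$ be a chain map that commutes with the shifts and induces a quasi-isomorphism $\Cone(U)\to\Cone(U')$. Then $F$ induces an isomorphism of Gysin triangles. In particular, so does any $S^1$-map whose term $\Phi_0$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The mapping cone of $F$ carries a shift with acyclic cone. On homology this shift is both bijective and locally nilpotent, so the homology vanishes.
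\end{proof}

\subsection{The Floer complex}\label{sec:floer}

Let $(\hat W,\hat\omega=d\hat\lambda)$ be the completion, with $\hat\lambda=r\alpha$ on the cone $[1,\infty)\times M$. \emph{We extend $r$ by $1$ over $W$.} The structure $J$ is compatible and time-independent. After enlarging $W$ and rescaling $\hat\lambda$, it is cylindrical on the whole cone, with $J(r\p_r)=R_\alpha$. We set $\hat\omega(\cdot,X_H)=dH$ and
\[
\cA_H(x)=\int x^*\hat\lambda-\int H(x)\,d\theta .
\]
Inputs are at $s=+\infty$, and the action increases with $s$. These are the conventions of \cite{BO} after reversing $s$ and $\theta$.

Let $T_0>0$ be a lower bound for the periods of closed Reeb orbits. Fix a Morse function $f$ on $\hat W$ that is a positive multiple of $r-1$ on the cone, and a metric for which $r$ increases along $\nabla f$ there. We scale $f$ to be $C^2$-small on $\{r\le4\}$. Let $H=f+h(r)$, where $h=0$ on $W$, $h''>0$ on $(1,3)$, $h'(2)\le T_0/2$, and $h$ is linear for $r\ge3$. The slope $a$ of $H$ at infinity must not be a period. The $1$-periodic orbits of $H$ are of two kinds:
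\begin{itemize}
\item the critical points $q$ of $f$, of action $-f(q)\in(-T_0/4,T_0/4)$;
\item a circle of orbits for each Reeb orbit $\gamma$ of period $T<a$, lying on a level $r_T\in(2,3)$ and having action
\begin{equation}\label{eq:A}
A(T):=\max_{\hat W}\,(Tr-H)>T+T_0/4 .
\end{equation}
\end{itemize}
The function $A$ is strictly increasing.

Let $K\ge H$ be the standard small time-dependent perturbation near these circles \cite{CFHW}, made with nonnegative perfect Morse functions of minimum $0$. Two orbits $\hat\gamma,\check\gamma$ of each circle survive and become nondegenerate. Their degrees are $\mu(\gamma)+1$ and $\mu(\gamma)$, where $\mu$ is the Conley--Zehnder index. We have $K=H$ along $\hat\gamma$, so $\cA_K(\hat\gamma)=A(T)$. The orbits of $K$ span a vector space $SC(K)$.

We use Seidel's form of the Borel construction \cite[\S8b]{Seidel}, as in \cite[\S2.3]{BO} and \cite[\S5]{GH}. For $z\in S^\infty\subset\C^\infty$, let $z(s)$ be the normalization of $(e^{ks}z_k)_{k\ge0}$. This flow fixes the circles through the basis vectors $Z_k$. The set
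\[
e_j=\{z\in S^\infty: z_j>0,\ z_k=0\text{ for }k>j\}
\]
is an open $2j$-ball with boundary $S^{2j-1}=\bigcup_{i<j}S^1\cdot e_i$. Choose a generic family $(K_z,J_z)$ of time-dependent data with $K_{Z_0}=K$ such that:
\begin{itemize}
\item it is invariant under simultaneous rotation of $z$ and $\theta$, and under $z\mapsto(0,z)$;
\item it is constant along $\{z_k>0\}$ near each $Z_k$;
\item it is uniformly close to $(H,J)$, and equals $(H,J)$ for $1<r\le2$ and for $r\ge3$.
\end{itemize}
The coefficient of $x'$ in $\varphi_jx$ counts, modulo $\R$, the pairs $(v,z)$ with $z\in e_j$, $z_0\ne0$ and
\[
\p_sv+J_{z(s)}(\p_\theta v-X_{K_{z(s)}})=0,\qquad v(+\infty)=x,\qquad v(-\infty)=\arg(z_0)\cdot x'.
\]
Here $(\tau\cdot x)(\theta)=x(\theta-\tau)$. This makes $SC(K)$ an $S^1$-complex.

\begin{lemma}\label{lem:barrier}
Suppose $c$ is not a critical value of $\cA_H$. Let $v$ solve a Floer equation in $\{r\le4\}$ whose data are sufficiently $C^1$-close to $(H,J)$, uniformly in $s$. If $\cA_H(v(s_0))<c$, then $\cA_H(v(s))<c$ for all $s\le s_0$. The same holds for a compact family $H_s$ with $\p_sH_s\le0$, if $c$ is a critical value of no $\cA_{H_s}$.
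\end{lemma}

\begin{proof}
Put $Y=\p_\theta v-X_H$. On loops in $\{r\le4\}$ of action $c$, the norm $\|Y\|_{L^2}$ has a positive lower bound; otherwise Arzel\`a--Ascoli would give an orbit of action $c$. If $K'$ is the Hamiltonian in the equation, then at such loops
\[
\tfrac{d}{ds}\cA_H(v(s))=\langle Y,\,Y+X_H-X_{K'}\rangle_{L^2}>0 .
\]
A family $H_s$ adds the nonnegative term $-\int\p_sH_s$.
\end{proof}

We apply the lemma with $c=T_0/2$ and with one value of $c$ just above each $A(T)$. It shows that all $\varphi_j$ preserve the span $SC^-(K)$ of the constants, and the filtration by period on $SC^+(K)=SC(K)/SC^-(K)$. The triangles \eqref{eq:gysinSH} and \eqref{eq:tautSH} come from these $S^1$-complexes in the limit $a\to\infty$. We need one local fact about them \cite[Proposition 2.2]{CFHW}, \cite[Proposition 3.9]{BOauto}.

\smallskip\noindent
(L) \emph{In the associated graded complex of $SC^+(K)$ we have $\varphi_0\check\gamma=0$, while $\varphi_0\hat\gamma=0$ if $\gamma$ is good and $\varphi_0\hat\gamma=\pm2\check\gamma$ if $\gamma$ is bad.}

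\section{Linearized contact homology}\label{sec:CH}

\subsection{Transversality assumptions}\label{sec:hyp}

A \emph{cap} is a holomorphic building of genus zero, with levels in $\hat W$ and $\R\times M$, whose only free end is a positive puncture. A \emph{punctured cylinder} is a nontrivial holomorphic map from $\R\times S^1$, minus finitely many points, to $\R\times M$. It has a positive end at $s=+\infty$ and a negative end at $s=-\infty$, and at the removed points it has negative ends at orbits that admit caps. The \emph{index} of a curve is its virtual dimension as an unparametrized curve. Following \cite[\S3.1.1]{BO} and \cite{BOerr}, we assume:
\begin{itemize}
\item[$(A)$] components of caps are regular if they have index $\le1$;
\item[$(B_c)$] punctured cylinders in the class $c$ are regular if they have index $\le2$.
\end{itemize}
For the filled groups the class is $c=0$, and as in \cite[\S3.3.1]{BO} we also assume:
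\begin{itemize}
\item[$(\overline A)$] planes in $\hat W$ are regular if they have index $\le2n-2$.
\end{itemize}
It follows that planes in $\hat W$ have index $\ge0$. Punctured cylinders, and nontrivial components of caps in $\R\times M$, have index $\ge1$ because of the $\R$-action.

\begin{remark}\label{rmk:caps}
In \cite{BO}, condition $(A)$ is worded for planes in $\hat W$. That wording also covers planes in $\R\times M$, by translation, and $(B_0)$ covers all other components of caps. So our assumptions are those of \cite{BO} whenever the trivial class is among the classes considered. When it is not, the compactness argument that defines the contact differential already needs $(A)$ for broken caps, and we read it in that way.
\end{remark}

\subsection{A complex with a strict circle action}\label{sec:B}

Let $S_\gamma$ be the circle of parametrizations of a Reeb orbit $\gamma$ of multiplicity $\kappa_\gamma$. The group $S^1$ winds $\kappa_\gamma$ times around it. The orientation lines form a local system $o_\gamma$ on $S_\gamma$, which is trivial exactly when $\gamma$ is good \cite{BM}.

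An \emph{anchored cylinder} is a punctured cylinder whose extra punctures are closed off by rigid planes in $\hat W$. Let $\cM(\gamma,\gamma')$ be the space of anchored cylinders from $\gamma$ to $\gamma'$, modulo $\R$-translation of domain and target but not modulo rotation. It has dimension $\mu(\gamma)-\mu(\gamma')$, and is empty unless $\gamma'$ has smaller period than $\gamma$. The evaluation maps $\ev_+$ to $S_\gamma$ and $\ev_-$ to $S_{\gamma'}$ are $S^1$-equivariant, hence submersions.

Fix base points $p_\gamma\in S_\gamma$. Enlarge them to a countable set of \emph{vertices} with the following property: if $v$ is a punctured cylinder of index $1$ and $\ev_+(v)$ is a vertex, then so is $\ev_-(v)$. Let $\cB_0$ be spanned by the vertices, and $\cB_1$ by the arcs with endpoints at vertices, modulo subdivision. Coefficients are in $o_\gamma\otimes\Q$, and a chain $b$ on $S_\gamma$ has degree $\mu(\gamma)+\dim b$.

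On $\cB=\cB_0\oplus\cB_1$ we define $d=d_0+d_1+d_2$ and $\Delta$ as follows.
\begin{itemize}
\item $d_0$ is the cellular boundary.
\item For $i=1,2$, $d_ib=(\ev_-)_*\ev_+^{-1}(b)$, summed over the spaces $\cM(\gamma,\gamma')$ of dimension $i$, except that $d_2=0$ on arcs.
\item $\Delta$ is the sweep by the circle action. It vanishes on arcs. For a vertex $p\in S_\gamma$, $\Delta p=\kappa_\gamma[S_\gamma]$ if $\gamma$ is good, and $\Delta p=0$ if $\gamma$ is bad.
\end{itemize}
Signs are given by coherent orientations and the Koszul rule. Equivariance of $\ev_\pm$ gives $d\Delta+\Delta d=0$, and clearly $\Delta^2=0$. Moreover
\begin{equation}\label{eq:dd}
d_0d_1+d_1d_0=0,\qquad d_1^2+d_0d_2+d_2d_0=0 .
\end{equation}
The first identity holds because $\ev_\pm$ are coverings in dimension $1$. The second is the usual count of ends for cylinders of index $2$, which underlies the definition of linearized contact homology \cite{BOcont,BOerr}. In that count, the ends at which a level splits off into a cap cancel in pairs. They are joined by one-parameter families of caps, along which $\ev_\pm$ are constant.

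Put $C=\cB_0/d_0\cB_1$ and $Z=\ker(d_0|_{\cB_1})$, and let $\pi:\cB\to C$ be the projection. Then $C$ has the good orbits as a basis, and $d_1$ induces on it the linearized contact differential $\p$. So $CH=H(C,\p)$. Since our coefficients contain $\Q$,
\begin{equation}\label{eq:free}
H(\cB,d_0)=C\oplus Z,\qquad\text{and}\qquad\Delta:C\to Z\ \text{ is an isomorphism.}
\end{equation}

For the filled theory, let $\cB^-$ be the Morse complex of the flow of $\nabla f$, graded by $|q|=\dim W^u(q)-n$. It computes $H_{*+n}(W,M)$. For a vertex $p$, the coefficient of $q$ in $\Gamma p$ counts planes $v':\C\to\hat W$ with asymptotic parametrization $p$ and $v'(0)\in W^s(q)$, modulo dilation. Set $\Gamma=0$ on arcs. Rotating the plane shows that $\Gamma=\Psi\pi$ for a map $\Psi:C\to\cB^-$. On $\oB=\cB\oplus\cB^-$ we extend $d$ by $\Gamma$ and the Morse differential, and we extend $\Delta$ by zero.

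By \eqref{eq:dd}, $d^2$ takes values in $Z\oplus\cB^-$. We shall see in Proposition \ref{prop:qi} that $d^2=0$, by an argument independent of the rest of this section. Thus $\cB$ and $\oB$ are $S^1$-complexes, with $\varphi_0=d$, $\varphi_1=\Delta$ and no higher terms.

The cascade complex of \cite[\S3.2]{BOcont} is a small model of $\cB$. To see this, take a perfect Morse function on each $S_\gamma$, with maximum $p_\gamma$ and with a minimum that is not a vertex. Its flow retracts $(\cB,d_0)$ onto the span of the chains $p_\gamma$ and $S_\gamma\setminus p_\gamma$. The homotopy $k$ sends a vertex to its flow line and vanishes on arcs. The perturbation lemma transfers $d$ to the projection of $d_0+d_1+d_2\pm d_1kd_1$, and transfers $\Gamma$ to its restriction. The term $d_1kd_1$ counts two cylinders joined by a gradient segment, so this is the cascade differential. Hence
\[
NCH=H(\cB),\qquad \overline{NCH}=H(\oB).
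\]
The comparison respects the filtration by $\mu$ and is the identity on the first page. So \eqref{eq:gysinCH} is the triangle of the resulting spectral sequence of $\cB$. Its two rows are $C$ and $Z$, identified by $\Delta$, and we write $D$ for its second differential.

\subsection{Gysin triangles and filled linearized contact homology}

\begin{lemma}\label{lem:sigma}
There are a section $\sigma:C\to\cB$ of $\pi$ and a shift $U$ on $C$ such that, in $\cB$,
\[
d\sigma=\sigma\p-\Delta\sigma U .
\]
The map $x+\epsilon y\mapsto\sigma x+\Delta\sigma y$ is a quasi-isomorphism $\Cone(U)\to\cB$. It identifies the Gysin triangle of $(C,U)$ with \eqref{eq:gysinCH}, with $U=-D$ on homology.
\end{lemma}

\begin{proof}
Put $\sigma_0\gamma=p_\gamma$. Since $\pi(d_1\sigma_0-\sigma_0\p)=0$, we can write $d_1\sigma_0-\sigma_0\p=-d_0\sigma_1$, where $\sigma_1:C\to\cB_1$ lowers the period. Let $\sigma=\sigma_0+\sigma_1$ and $e=d\sigma-\sigma\p$. Then $e$ takes values in $\cB_1$, and $de=-e\p$ shows that $d_0e=0$. By \eqref{eq:free}, $e=-\Delta\sigma U$ for a unique $U$. This map lowers the period, so it is locally nilpotent. The identity $de=-e\p$ becomes $\p U=U\p$.

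The map from $\Cone(U)$ is now a chain map. It preserves the filtration by $\mu$ and is an isomorphism on the first page, by \eqref{eq:free}. In $\Cone(U)$ the second differential is $-U$.
\end{proof}

We take $U$ as the middle arrow of \eqref{eq:gysinCH}. The same sign occurs in \cite[\S3.2]{BO}, where the square containing $D$ anticommutes.

Define $\overline C=C\oplus(\Q[u]\otimes\cB^-)$. On the second summand the differential is the Morse differential and the shift is $u^{-1}$. On $x\in C$ they are
\begin{equation}\label{eq:filled}
\bar\p x=\p x+\sum_{k\ge0}u^k\,\Psi U^kx,\qquad \overline Ux=Ux .
\end{equation}
Let $\iota$ be the map from $\overline C$ to the equivariant complex of $\oB$ that is the identity on the second summand and satisfies
\[
\iota x=\sum_{k\ge0}u^k\,\sigma U^kx\qquad(x\in C).
\]

\begin{proposition}\label{prop:iota}
The map $\iota$ is an injective chain map, and $S\iota=\iota\overline U$. It identifies the Gysin triangles of $(C,U)$ and $(\overline C,\overline U)$ with those of the $S^1$-complexes $\cB$ and $\oB$.
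\end{proposition}

\begin{proof}
Injectivity and $S\iota=\iota\overline U$ are clear. For $x\in C$, Lemma \ref{lem:sigma} gives
\[
(d+u^{-1}\Delta)\iota x=\sum_{k\ge0}u^k\bigl(\sigma\p U^kx-\Delta\sigma U^{k+1}x+\Psi U^kx\bigr)+\sum_{k\ge1}u^{k-1}\Delta\sigma U^kx=\iota\bar\p x .
\]
In particular $\bar\p^2=0$ and $\overline U$ is a shift. Compose the map induced by $\iota$ on cones with \eqref{eq:rho}. On the subcomplex coming from $\cB^-$ we get $\rho$. On the quotient we get $x+\epsilon y\mapsto\sigma x+\Delta\sigma y$. Both are quasi-isomorphisms, so Lemma \ref{lem:cone} applies to the subcomplex, the quotient and the whole.
\end{proof}

We define $\overline{CH}=H(\overline C)$. The triangle \eqref{eq:gysinfilled} is the Gysin triangle of $(\overline C,\overline U)$, with $H(\Cone(\overline U))$ identified with $\overline{NCH}$ by the explicit map in this proof. The triangles \eqref{eq:tautCH} come from $\cB^-\subset\oB$ and $\Q[u]\otimes\cB^-\subset\overline C$. No Hamiltonian enters these definitions.

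\begin{remark}\label{rmk:disc}
The definition in \cite[\S3.3.2]{BO} keeps only the term $k=0$ of \eqref{eq:filled}. Consider the unit disc in $\C$, for which all the assumptions hold. Here $C$ has one generator $\gamma^m$ in each degree $2m\ge2$, and $\cB^-$ has a single generator $q$, of degree $1$. For degree reasons $\Psi\gamma^m=0$ when $m\ge2$. With only the term $k=0$ these classes would survive, although $SH^{S^1}_*$ of the disc vanishes. On the other hand, the cylinders $\zeta\mapsto\zeta^{m-1}(\zeta-\zeta_0)$ give $U\gamma^m=\pm\gamma^{m-1}/(m-1)$. So \eqref{eq:filled} gives $\bar\p\gamma^m=\pm u^{m-1}q/(m-1)!$, and $\overline C$ is acyclic, as it should be. The higher terms are in line with He's relation between $D$ and gravitational descendants \cite{He}.
\end{remark}

\section{The isomorphism}\label{sec:iso}

Fix $H$, $K$ and the slope $a$ as in \S\ref{sec:floer}. Until \S\ref{sec:proof} we keep only the Reeb orbits of period $<a$. For the positive statement, replace $\oB$ by $\cB$ and $SC$ by $SC^+$ throughout, and ignore everything that involves critical points of $f$.

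We use the following standard analysis, which is also needed to define the two theories.
\begin{itemize}
\item \emph{Asymptotics} \cite{HWZ,BEHWZ}. At a positive puncture of period $T$, the function $\log r-Ts$ converges, and the $M$-component converges in $C^1$ to a parametrized Reeb orbit.
\item \emph{Compactness} \cite{Salamon,BEHWZ}. Under an energy bound, a subsequence of Floer solutions in a compact set converges to a broken solution, and a subsequence of holomorphic curves converges to a holomorphic building. The index is additive.
\item \emph{Gluing} along Hamiltonian orbits, Reeb orbits and nodes \cite{Salamon}, \cite[\S5]{Pardon}, \cite[Chapter 10]{MS}. A rigid, transversely cut out configuration with one gluing parameter is the limit of exactly one end of the glued moduli space. Coherent orientations \cite{FH,BM} are compatible with this.
\end{itemize}

\subsection{Hybrid curves}

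A \emph{hybrid curve} with output $x$ is a pair $(v,z)$, where $z\in e_j$, $z_0\ne0$, and $v:\R\times S^1\to\hat W$ is continuous and satisfies
\begin{equation}\label{eq:hybrid}
\begin{aligned}
&\p_sv+J\p_\theta v=0&&\text{for }s\ge0,\\
&\p_sv+J_{z(s)}(\p_\theta v-X_{K_{z(s)}+P_z})=0&&\text{for }s\le0,\qquad v(-\infty)=\arg(z_0)\cdot x .
\end{aligned}
\end{equation}
Here $P_z(s,\theta,\cdot)$ is a small Hamiltonian perturbation, supported in $-2\le s\le-1$ and $r\le4$. It has the same two invariance properties as $K_z$. Folding along the \emph{seam} $\{s=0\}$ turns \eqref{eq:hybrid} into a Floer equation in $\hat W\times\hat W$ with boundary on the diagonal. So solutions are smooth on each side of the seam, and the usual elliptic estimates, Fredholm theory and unique continuation apply.

There are two cases at $s=+\infty$.
\begin{itemize}
\item There is a positive puncture at an orbit $\gamma$ of period $T$. These curves form a space $\cN_j(\gamma,x)$ of dimension $\mu(\gamma)+1+2j-|x|$, with an evaluation map $\ev$ to $S_\gamma$.
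\item The singularity is removable, and we put $T=0$. These \emph{hybrid discs} form a space $\cN_j(\circ,x)$ of dimension $n+2j-|x|$, with $\ev=v(+\infty)\in\hat W$.
\end{itemize}

\begin{lemma}\label{lem:C0}
Every hybrid curve satisfies $r\circ v\le4e^{T\max(s,0)}$.
\end{lemma}

\begin{proof}
Put $w=\log r\circ v-Ts$ for $s\ge0$ and $w=\log r\circ v+(a-T)s$ for $s\le0$. Where $r\circ v>4$, equation \eqref{eq:hybrid} gives, on both sides of the seam,
\begin{equation}\label{eq:beta}
\beta:=v^*\alpha-T\,d\theta=\p_sw\,d\theta-\p_\theta w\,ds .
\end{equation}
So the Laplacian of $w$ is $v^*d\alpha\ge0$ there, in the weak sense. Since $T<a$, this applies wherever $w>\log4$. Thus $(w-\log4)^+$ is a bounded subharmonic function on $\R\times S^1$ that vanishes near $-\infty$, and it is therefore zero. This proves the claim for $s\ge0$. For $s\le0$, apply the maximum principle to $\log r\circ v$.
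\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{lem:key}
Let $v:[0,\infty)\times S^1\to\hat W$ be $J$-holomorphic, with boundary loop $y=v(0,\cdot)$.
\begin{enumerate}
\item If $v$ has a positive puncture of period $T<a$, then
\[
\int y^*\hat\lambda\le T\int r(y)\,d\theta,\qquad\text{and hence}\qquad\cA_K(y)\le\cA_H(y)\le A(T).
\]
\item If $v$ extends over $+\infty$ and lies in $\{r\le4\}$, then $\cA_K(y)\le\cA_H(y)\le-f(v(+\infty))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\hat\lambda=\lambda_1+(r-1)\alpha$, where $\lambda_1$ is $\hat\lambda$ on $W$ and $\alpha$ on the cone. The forms used below are Lipschitz, so Stokes' theorem applies. Since $v^*d\lambda_1\ge0$, we have $\int y^*\lambda_1\le T$.

Next let $w=\log r\circ v-Ts$ and $\phi(w)=(e^w-1)^+$. Where $\phi(w)\ne0$ we have $r\circ v>1$, so \eqref{eq:beta} holds and
\[
d\bigl(\phi(w)\beta\bigr)=\phi'(w)\,|\nabla w|^2\,ds\wedge d\theta+\phi(w)\,v^*d\alpha\ge0 .
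\]
As $s\to\infty$, $w$ stays bounded and $\beta\to0$. Hence $\int_{s=0}\phi(w)\beta\le0$, that is,
\begin{equation}\label{eq:ext}
\int(r-1)\,y^*\alpha\le T\int(r(y)-1)\,d\theta .
\end{equation}
Adding the two estimates gives the first inequality. The others follow from $K\ge H$ and \eqref{eq:A}.

(2) The integral of a $1$-form $\eta$ over a loop in $\{r\le4\}$ is at most $\mathrm{const}\cdot\|\eta\|_{C^1}\cdot\mathrm{length}^2$ in absolute value. For short loops this follows by filling with a small disc, and for long loops it is trivial. Since $f$ is $C^2$-small,
\[
\frac{d}{ds}\cA_f(v(s))=\int|\p_\theta v|^2\,d\theta+\int v(s)^*(df\circ J)\ge0 .
\]
So $\cA_f(y)\le-f(v(+\infty))$, and $K\ge H\ge f$.
\end{proof}

Together with Lemma \ref{lem:barrier}, this gives:

\smallskip\noindent
$(*)$ \emph{The output of a hybrid curve is constant or has period $\le T$. The output of a hybrid disc is constant.}

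\subsection{The chain map}

For a vertex or an arc $b$ on $S_\gamma$, put $\cN_j(b,x)=\ev^{-1}(b)\subset\cN_j(\gamma,x)$. For a critical point $b=q$, put $\cN_j(b,x)=\ev^{-1}(W^u(q))\subset\cN_j(\circ,x)$.

In the filled case, a vertex $p$ has a second space $\cN'_j(p,x)$. Its elements consist of a plane $v'$ with asymptotic parametrization $p$, taken modulo dilation, a number $\ell\ge0$, and a hybrid disc $(v,z)$. The time-$\ell$ flow of $\nabla f$ must take $v'(0)$ to $v(+\infty)$.

Each of these spaces has dimension $|b|+2j-|x|$, where $b$ is the input. The coefficient of $x$ in $\Phi_jb$ is the signed count of the $0$-dimensional ones.

\begin{proposition}\label{prop:chain}
For generic $P$ these counts are finite, and, with $\Phi_{-1}=0$,
\begin{equation}\label{eq:chain}
\sum_{i=0}^j\varphi_i\Phi_{j-i}=\Phi_jd+\Phi_{j-1}\Delta .
\end{equation}
The maps $\Phi_j$ send $\cB^-$ to $SC^-(K)$ and preserve the filtrations by period.
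\end{proposition}

\begin{proof}
The last assertion is $(*)$.

\emph{Transversality.} We choose $P$ over $\bar e_j$ by induction on $j$. The invariance properties prescribe it on $\p\bar e_j$ and on $\{z_0=0\}$, and leave it free elsewhere. Every hybrid curve meets $\{r<4\}$ over the strip $-2<s<-1$. Otherwise $P$ would not affect it, and the proof of Lemma \ref{lem:C0} would give $r\le3$ there. A functional annihilating all variations of $v$ and $P$ must vanish on an open part of the strip, and hence everywhere by unique continuation. This remains true if the value of $\ev$ is fixed. By Sard--Smale, for generic $P$ all hybrid curves are regular, and $\ev$ is transverse to any given countable family of smooth maps.

We take the vertices, the paths defining $d_2$, the unstable manifolds, and the flow-outs of marked points of regular planes. In particular, \emph{a rigid curve in $\cN_j(\gamma,x)$ never evaluates to a vertex}.

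If $\cN'_j(p,x)$ is nonempty and has dimension $\le1$, its planes have index $\le2n-2$, because $\dim\cN_j(\circ,x)\ge0$. They are therefore regular by $(\overline A)$.

\emph{Compactness.} Fix $j$, the input and the output. Lemma \ref{lem:key} bounds the action on the seam from above, and so bounds the energy of the Floer half. The Floer half in turn bounds this action from below, and so bounds the Hofer energy of the holomorphic half. By Lemma \ref{lem:C0}, compact parts of the domain stay in compact sets, and exactness excludes bubbling there.

A limit therefore consists of a hybrid curve, Floer trajectories at $-\infty$, and possibly a building attached at $+\infty$. The building has genus zero and one positive end, and every component in $\R\times M$ has a positive puncture. So it is a chain of punctured cylinders with caps, which ends either at a Reeb orbit or in a plane attached to a hybrid disc by a node. In $\cN'_j$ the point $v'(0)$ stays in $\{r\le4\}$, since $r$ increases along $\nabla f$.

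\emph{Ends.} Suppose first that $b$ is a vertex or an arc, $\dim\cN_j(b,x)=1$, and no node forms. Then $\dim\cN_j(\gamma,x)$ is $1$ for an arc and $2$ for a vertex. Each degeneration lowers the dimension of the space that contains the hybrid component:
\begin{itemize}
\item a Floer trajectory lowers it by at least $1$;
\item a building lowers it by its index, which is at least its number of nontrivial components in $\R\times M$;
\item if $z$ tends to $S^1\cdot e_i$ with $i<j$, we rotate the limit into $\cN_i$, which lowers it by $2(j-i)$.
\end{itemize}
So the building has index $\le2$, and all its components are regular by $(A)$ and $(B_c)$. When $b$ is a vertex, the dimension can drop by $2$ in only two ways: through one anchored cylinder of index $2$, or through $i=j-1$. Any other way leaves a rigid hybrid curve that evaluates to a vertex. The ends are therefore the following.
\begin{enumerate}
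\item A rigid Floer trajectory splits off, carrying a flow line from $S^1\cdot Z_i$ to $S^1\cdot Z_0$ for some $0\le i\le j$. By the invariance of the data, these ends give $\sum_i\varphi_i\Phi_{j-i}b$.
\item The point $\ev$ reaches an endpoint of $b$. This gives $\Phi_jd_0b$.
\item An anchored cylinder of index $1$ or $2$ splits off. This gives $\Phi_j(d_1+d_2)b$.
\item The point $z$ reaches $S^1\cdot e_{j-1}$. Such an end is a rigid curve in $\cN_{j-1}(\gamma,x)$ together with a $\tau\in S^1$ that rotates its evaluation to $b$. This gives $\Phi_{j-1}\Delta b$.
\end{enumerate}

A node can form only if $x$ is constant, by $(*)$. Rotating the plane does not move the node. So the nodal configurations with a given asymptotic parametrization have dimension $\mu(\gamma)+2j-|x|-1$, and any further degeneration lowers this. Hence there are none for an arc. For a vertex $p$ they are the ends $\ell=0$ of $\cN'_j(p,x)$, and the two contributions cancel.

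The other ends of $\cN'_j(p,x)$ are those with $\ell=\infty$, which give $\Phi_j\Gamma p$, and those of type (1) or of type (3) with index $1$. These supply the $\cN'$-terms of $\sum_i\varphi_i\Phi_{j-i}p$ and of $\Phi_jd_1p$. There are no ends of type (4), since they would come from a space $\cN'_{j-1}$ of dimension $-1$. For an arc $b$, the $\cN'$-terms of $\Phi_jd_0b$ cancel by rotation of the plane.

For $b=q$, the ends are of type (1) or come from the breaking of $W^u(q)$, which gives $\Phi_jdq$.

All these configurations are transversely cut out, and all gluing takes place away from the seam. So each is the limit of exactly one end. The cells $e_j$ carry their complex orientations and have even dimension, so the signs are those of an ordinary chain map. We orient the circle in the definition of $\Delta$ as it occurs in (4). The opposite orientation would only replace $U$ by $-U$ and $u$ by $-u$. This proves \eqref{eq:chain}. The same count, one dimension lower, shows that the $0$-dimensional spaces are compact.
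\end{proof}

\subsection{The chain map is a quasi-isomorphism}

\begin{lemma}\label{lem:diag}
Suppose $P$ is small.
\begin{enumerate}
\item If $\gamma$ and $\gamma'$ have the same period, then $\cN_0(\gamma,\hat\gamma')$ is a single regular point for $\gamma'=\gamma$ and is empty otherwise.
\item If $f(q')\le f(q)$, then $\cN_0(q,q')$ is a single regular point for $q'=q$ and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $P=0$. Since $j=0$, the Floer half solves the equation for $(K,J_{Z_0})$. Write $x$ for the output, and $c$ for $A(T)$ in case (1) and for $-f(q)$ in case (2). We have $f\ge f(q)$ on $W^u(q)$, so Lemma \ref{lem:key} gives
\[
c\le\cA_K(x)\le\cA_K(x)+\int_{s\le0}|\p_sv|^2=\cA_K(v(0))\le c .
\]
Hence $v(s)=x$ for $s\le0$. By unique continuation, the holomorphic half is the orbit cylinder or the constant disc with boundary $x$. This forces $\gamma'=\gamma$, respectively $q'=q$, and leaves exactly one solution $v_0$.

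The problem has index $0$, so $v_0$ is regular if the linearization has no kernel. We argue as in \cite{AS}. Consider the holomorphic half-cylinders near $v_0|_{s\ge0}$ that satisfy the condition at $+\infty$, with no condition at $s=0$. Their linearized operator is onto, by unique continuation, so they form a Banach manifold. On it, the function $v\mapsto\cA_K(v(0))$ has a maximum at $v_0$, by Lemma \ref{lem:key}. Since $x$ is a critical point of $\cA_K$, the Hessian $Q$ of $\cA_K$ at $x$ satisfies $Q(\zeta(0))\le0$ for every tangent vector $\zeta$.

If $\zeta$ lies in the kernel of the hybrid problem, then on $s\le0$ it is a gradient line of $Q/2$ that decays at $-\infty$. Therefore $Q(\zeta(0))=2\int_{s\le0}|\p_s\zeta|^2$. So $\zeta$ vanishes for $s\le0$, and then everywhere.

Finally, as $P\to0$, solutions converge to possibly broken solutions for $P=0$. Any breaking would make the displayed chain of inequalities strict, so the limit is $v_0$. The implicit function theorem finishes the proof.
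\end{proof}

\begin{proposition}\label{prop:qi}
We have $d^2=0$ on $\oB$. The $S^1$-map $\Phi$ induces quasi-isomorphisms $\cB^-\to SC^-(K)$, $\cB\to SC^+(K)$ and $\oB\to SC(K)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:diag}(2), $\Phi_0:\cB^-\to SC^-(K)$ is triangular with diagonal entries $\pm1$, hence bijective. By Lemma \ref{lem:diag}(1) and $(*)$, for good $\gamma$ we have
\begin{equation}\label{eq:diag}
\Phi_0[S_\gamma]=\pm\hat\gamma+(\text{generators }\check\gamma'\text{ of the same period})+(\text{lower terms}).
\end{equation}
So $\Phi_0$ is injective on $Z\oplus\cB^-$, which contains the image of $d^2$. Since $\Phi_0d^2=\varphi_0^2\Phi_0=0$, we get $d^2=0$.

It remains to treat $\cB\to SC^+(K)$. The filtrations are finite, so it suffices to consider the graded pieces of one period $T$. Let $g$ be the number of good orbits of this period. By \eqref{eq:free}, the source has homology $C_T\oplus Z_T$, of rank $2g$. By (L), the homology of the target also has rank $2g$, and the coefficients of the good generators $\hat\gamma$ define a map $\chi$ from it to $\Q^g$.

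The map $\chi\Phi_0$ is invertible on $Z_T$ by \eqref{eq:diag}. It vanishes on $C_T$ by Lemma \ref{lem:diag}(1) and the grading. Equation \eqref{eq:chain} for $j=1$ gives $\chi\varphi_1\Phi_0=\chi\Phi_0\Delta$ on homology. By \eqref{eq:free}, this map is invertible on $C_T$ and vanishes on $Z_T$. So $(\chi\varphi_1,\chi)\circ\Phi_0$ is invertible. Thus $\Phi_0$ has a left inverse on homology, and it is an isomorphism because the ranks agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose an increasing sequence of Hamiltonians $H$ with slopes tending to infinity, and then sufficiently small perturbations of them. We claim that the maps $\Phi$ and $\Phi'$ for two consecutive Hamiltonians $H\le H'$ commute with the continuation map, up to an $S^1$-homotopy that preserves the constants.

In the Floer half of \eqref{eq:hybrid}, insert the monotone continuation data in the region $-L-1\le s\le-L$, where $L\in[-1,\infty)$. At $L=-1$ we obtain $\Phi'$. As $L\to\infty$ we obtain $\Phi$ followed by the continuation map. Lemma \ref{lem:C0} still holds, with $(a-T)s$ replaced by $\int_0^s(a(t)-T)\,dt$, where $a(t)$ is the slope at $s=t$. Hybrid discs still have constant outputs, by Lemma \ref{lem:key}(2) and Lemma \ref{lem:barrier} with $c=T_0/2$. The other ends of the one-dimensional spaces are those listed in Proposition \ref{prop:chain}. Counting rigid elements therefore gives the required homotopy. The same argument shows that the maps on homology do not depend on the Hamiltonian data.

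By Proposition \ref{prop:qi} and Lemma \ref{lem:cone}, $\Phi$ induces isomorphisms of Gysin triangles for $\cB^-$, $\oB$ and $\cB$. It is a map of short exact sequences of $S^1$-complexes, so it also identifies the tautological triangles. On $\cB^-$ it is the PSS map, which is the identification of $SH^{-[,S^1]}_*(W)$ with $H^{[S^1]}_{*+n}(W,M)$ that we use in \eqref{eq:tautSH}.

Now pass to the direct limit and compose with the map $\iota$ of Proposition \ref{prop:iota}. That map commutes with the shifts and is the identity on $\Q[u]\otimes\cB^-$. We obtain all the isomorphisms and compatibilities in the theorem. \qed

\subsection{Atoroidal fillings}\label{sec:general}

For general $W$, define the action by integrating $\hat\omega$ over a cylinder from a reference loop, and record homology classes in the Novikov ring. Atoroidality makes the action single-valued and excludes bubbling. The algebra above works over any commutative $\Q$-algebra, since a square matrix with a left inverse is invertible. Two arguments need to be changed.

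\emph{The filtration.} Let $\omega_1$ be $\omega$ on $W$ and $d\alpha$ on the cone. In Lemma \ref{lem:key}(1), replace $v^*d\lambda_1\ge0$ by $v^*\omega_1\ge0$. The conclusion becomes $\cA_H(y)\le\cA_H(\hat\gamma)$. The right side is the sum of $A(T)-T$ and the $\omega_1$-area of the reference cylinder of $\gamma$. Along an anchored cylinder the first term drops, because $A'(T)=r_T>1$, and the second does not increase. So we filter $\cB$ and $SC^+(K)$ by $\cA_H(\hat\gamma)$ instead of by period. Lemma \ref{lem:diag} and Proposition \ref{prop:qi} then hold with the same proofs.

\emph{The constants.} The action no longer separates constant from nonconstant orbits. Following McLean and Ritter \cite{MR}, we use instead
\[
\cE(y)=\int(r-1)\,y^*\alpha-\int_{\{r(y)>1\}}H(y)\,d\theta .
\]
It vanishes on the constant orbits and equals $A(T)-T>T_0/4$ on the others. On the seam of a hybrid disc $\cE\le0$, by \eqref{eq:ext} with $T=0$.

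With $Y=\p_\theta v-X_H$, the derivative of $\cE(v(s))$ is the integral of $d((r-1)\alpha)(\p_sv,Y)$ over $\{r>1\}$. Suppose first that $s\notin[-2,-1]$. Where $1<r\le2$ the data are unperturbed, and the integrand is at least $|\p_\theta r|^2/r$. Where $r\ge2$ it is at least $\mathrm{const}\cdot|Y|^2-\eta$, with $\eta$ small. So if the derivative is negative, the loop meets $\{r>2\}$ and $r$ is almost constant along it. Then $\|Y\|_{L^2}$ is small, the loop is close to a nonconstant orbit, and $\cE>T_0/4$. For $s\in[-2,-1]$ the derivative is at least $-\eta$.

Hence $\cE$ cannot rise from $0$ to $T_0/4$ as $s$ decreases. Monotone continuation data only add a nonnegative term to the derivative. It follows that the constants form an $S^1$-subcomplex and that hybrid discs have constant outputs. These were the only uses of Lemma \ref{lem:barrier} with $c=T_0/2$, so Theorem \ref{thm:main} holds in general.

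\end{document}
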